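\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\F{{\bf F}}
\def\T{{\cal T}}
\def\H{{\cal H}}
\def\Sg{{\Sigma}}
\def\hb{\hfill\vrule height0.18cm width0.14cm}
\newcommand{\st}[2]{\medskip\noindent{\bf #1} {\it #2}\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }

\title{Symmetric closed characteristics and the $n$-or-infinity problem\\ for compact star-shaped hypersurfaces in $\R^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it Let $\Sg=-\Sg$ be a compact non-degenerate star-shaped hypersurface in $\R^{2n}$. We prove that if $\Sg$ has $n$ symmetric closed characteristics and one further closed characteristic, then it has infinitely many. Nothing is assumed about convexity, indices or stability. We deduce that $\Sg$ has exactly $n$ or infinitely many closed characteristics in several new cases, for instance whenever it lies between two spheres about the origin whose radii have ratio less than $\sqrt3$.}
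\end{abstract}

{\bf Key words}: Closed characteristic, star-shaped hypersurface, Hofer--Zehnder conjecture, generating function, Smith inequality.

{\bf 2020 Mathematics Subject Classification}: 37J46, 53D10, 58E05.

\section{Introduction and main results}

Fix $n\ge2$. We write $\H_{st}(2n)$ for the class of compact $C^3$ hypersurfaces of $\R^{2n}$ that are strictly star-shaped about the origin. For such a $\Sg$, let $N_\Sg(y)$ be the outer normal with $N_\Sg(y)\cdot y=1$, and let $J$ be the standard symplectic matrix. A {\it closed characteristic} is a solution $(\tau,y)$, with $\tau>0$, of
\begin{equation}
\dot y=JN_\Sg(y),\qquad y(\tau)=y(0). \label{1.1}
\end{equation}
It is {\it prime} if $\tau$ is the least period. Closed characteristics with the same image are identified, and $\T(\Sg)$ is the resulting set. We call $\Sg$ {\it non-degenerate} if the Floquet multiplier $1$ has algebraic multiplicity two for every closed characteristic, iterates included. A closed characteristic is {\it elliptic} if all its multipliers have modulus one. The $k$-th iterate of a prime $y$ has a Maslov-type index $i(y,k)$ and a Viterbo index $i(y^k)=i(y,k)-n$ (cf. \cite{Lon}, \cite{HuL}). {\it Dynamical convexity} means that all Viterbo indices are non-negative.

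We call $\Sg$ {\it symmetric} if $\Sg=-\Sg$. A prime $(\tau,y)$ on such a $\Sg$ is {\it symmetric} if $y(\R)=-y(\R)$, in which case $y(t+\tau/2)=-y(t)$. The remaining ones come in pairs $\{y,-y\}$. The symmetric ones are the non-contractible simple orbits of the induced Reeb flow on $\R P^{2n-1}$.

That $\T(\Sg)$ is never empty goes back to Rabinowitz \cite{Rab} and Weinstein \cite{Wei}. An irrational ellipsoid has exactly $n$ closed characteristics, and the central problem of the subject is the following (cf. \cite{DLR}, \cite{CGG1}).

\st{Conjecture 1.1.}{If $\Sg\in\H_{st}(2n)$, then $^\#\T(\Sg)$ is $n$ or $+\infty$.}

For $n=2$ this was proved by Hofer, Wysocki and Zehnder for convex $\Sg$ \cite{HWZ}, and by Cristofaro-Gardiner, Hryniewicz, Hutchings and Liu in general \cite{CHHL}. For larger $n$, the lower bound $n$ was obtained by Long and Zhu for non-degenerate convex $\Sg$ \cite{LoZ}, by Liu, Long and Zhu for symmetric convex $\Sg$ \cite{LLZ}, and by \c Cineli, Ginzburg and G\"urel for all smooth dynamically convex $\Sg$ \cite{CGG1}. It is also known for non-degenerate $\Sg$ under weaker index conditions \cite{DLLW}, and under pinching conditions that restrict the tangent hyperplanes of $\Sg$ \cite{Gir}, \cite{BLMR}.

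Much less is known about the upper bound, which is a contact form of the Hofer--Zehnder conjecture. G\"urel \cite{Gur} treated perfect flows. Duan, Liu and Ren \cite{DLR} proved Conjecture 1.1 for non-degenerate $\Sg$ all of whose closed characteristics are elliptic. \c Cineli, Ginzburg and G\"urel proved it for non-degenerate dynamically convex $\Sg$ that are symmetric \cite{CGG1} or lie in $\R^6$ \cite{CGG3}. Each of these results restricts the indices or the multipliers of {\it every} closed characteristic. The main result here is an upper bound with no such restriction.

\st{Theorem 1.2.}{Let $\Sg\in\H_{st}(2n)$ be symmetric and non-degenerate, with $^\#\T(\Sg)<+\infty$, and let $s$ be the number of symmetric closed characteristics. Then
$$1\le s\le n.$$
Moreover, $s=n$ if and only if every closed characteristic on $\Sg$ is symmetric.}

So $n$ symmetric closed characteristics together with any further one force infinitely many. The proof also shows that the symmetric closed characteristics have the periods and indices of an irrational ellipsoid in $\R^{2s}$.

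\st{Theorem 1.3.}{In the situation of Theorem 1.2, let $(\tau_j,y_j)$, $1\le j\le s$, be the symmetric prime closed characteristics. Then $\tau_j/\tau_l$ is irrational for $j\ne l$, and
\begin{equation}
i(y_j,k)=2\sum_{l=1}^s\left[\frac{k\tau_j}{\tau_l}\right]+s-2,\qquad 1\le j\le s,\ k\ge1. \label{1.2}
\end{equation}
If $r\le|x|\le R$ for all $x\in\Sg$, then
\begin{equation}
s\cdot\left[\frac{R^2+r^2}{2r^2}\right]\ge n. \label{1.3}
\end{equation}}

\st{Corollary 1.4.}{A symmetric non-degenerate $\Sg\in\H_{st}(2n)$ has exactly $n$ or infinitely many closed characteristics if any one of the following holds.

(a) $r\le|x|\le R$ on $\Sg$, with $R<\sqrt3\,r$.

(b) One symmetric prime closed characteristic is elliptic, and its multipliers other than $1$ are simple.

(c) No iterate of a symmetric closed characteristic has Viterbo index $-1$ or $-2$.

(d) There are at least $n$ symmetric closed characteristics, or there is no non-symmetric one.}

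Condition (a) concerns only the position of $\Sg$, and allows closed characteristics of any length, index and stability type. Condition (b) asks for one elliptic orbit where \cite{DLR} asks for all. Condition (c) contains Theorem B of \cite{CGG1}.

We do not prove Conjecture 1.1 for all symmetric non-degenerate $\Sg$. One configuration is left open: fewer than $n$ symmetric closed characteristics, together with a finite, non-zero number of non-symmetric pairs.

The proof takes place in finite dimensions. To a time $T$ we attach sublevel sets in a real projective space, for the periodic and for the anti-periodic problem. Their homology is the part inherited from projective space, measured by an index $\mu^\pm(T)$, plus an excess of dimension $\ell^\pm(T)$. The key estimate is
$$\ell^+(2T)-\ell^+(T)-\ell^-(T)\ \ge\ |\mu^+(2T)-\mu^+(T)-\mu^-(T)|.$$
Since $\ell^+$ is bounded, both sides vanish on arbitrarily long intervals. There, every iterate of a symmetric orbit raises $\mu^+$ by two, while $\mu^+$ cannot rise by more than $2n$ in a short time.

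Several ingredients are borrowed. The discrete action is Chaperon's \cite{Cha}. The index $\mu^+$ and its quasi-additivity are due to Givental \cite{Giv} (see also \cite{The}). Playing a Smith inequality against a bound on the lengths of bars is Shelukhin's idea \cite{She}; Allais \cite{All} carried it out with generating functions on ${\bf C}P^d$, and \cite{CGG1}, \cite{CGG2} brought it to Reeb flows. Proposition 3.2 follows the pattern of \cite{KiS} and \cite{All}. What is new, to our knowledge, is the estimate above and its use in place of dynamical convexity.

Below, $\N=\{1,2,\dots\}$, $[x]$ is the integer part of $x$, and $\{x\}=x-[x]$. All homology and cohomology has coefficients in $\F_2$.

\section{Discrete action functions for symmetric star-shaped hypersurfaces}

We begin with the topology of even homogeneous functions. Let $G=\{\pm1\}$ act on a Euclidean space $V$ of dimension $m$, and put $\Lambda=H^*(BG)=\F_2[w]$. For a closed invariant $Z\subset V$, let
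$$H^G_k(Z)=H_G^{m-k}(V,V\setminus Z)$$
be its equivariant Borel--Moore homology. This is a $\Lambda$-module on which $w$ lowers degrees by one. We use its standard properties. It does not depend on $V$, and it is functorial and homotopy invariant for proper equivariant maps. It has an associative $\Lambda$-bilinear cross product, and a long exact sequence for a closed subset and its complement. For free actions it is the Borel--Moore homology of the quotient. For a linear subspace $E$ we have $H^G(E)=\Lambda[E]$, the map $x\mapsto x\times[E]$ is an isomorphism $H^G(Z)\to H^G(Z\times E)$, and $[E]=w^d[E']$ in $H^G(E')$ if $E\subset E'$ has codimension $d$.

For an even $C^1$ function $F$ on $V$, homogeneous of degree two, set $M(F)=H^G(\{F\le0\})$. If $F\ge F'$, inclusion gives a map $M(F)\to M(F')$. We call $F$ {\it regular} if $0$ is its only critical point. Then $\{F\le0\}$ and $\{F\ge0\}$ define compact submanifolds $A$ and $B$ of the projective space $P(V)$ with common boundary, and there is an exact triangle
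$$M(F)\to\Lambda[V]\to H^*(B)\to M(F).$$
Hence the torsion submodule $K(F)$ of $M(F)$ is the kernel of the first map, and has finite dimension $\ell(F)$. The quotient $M(F)/K(F)$ is free of rank one. Let $\iota(F)$ be the degree of its generator. Along a family of regular functions the pairs $(P(V),A)$ are isotopic. So $\iota$ and $\ell$ are constant, and a monotone family induces isomorphisms on $M$.

\st{Lemma 2.1.}{If $F$ is regular, then $\iota(-F)=m-\iota(F)$ and
$$\dim H^*(A)=\iota(F)+\ell(F),\qquad \dim H^*(B)=m-\iota(F)+\ell(F).$$}

\pf By the triangle, $H^*(P(V))\to H^*(B)$ has rank $m-\iota$ and a cokernel of dimension $\ell$. This gives the last formula. It also shows that $H_*(P(V),B)$ has dimension $\iota+\ell$ and that $H_*(P(V))\to H_*(P(V),B)$ has rank $\iota$. Lefschetz duality turns this map into $H^*(P(V))\to H^*(A)$, which gives the other two formulas. \hb

\st{Lemma 2.2.}{Let $Q$ be a non-degenerate quadratic form of index $k\ge1$, and let $E$ be a $k$-dimensional subspace on which $Q\le0$. Then $x\mapsto x\times[E]$ is an isomorphism $M(F)\to M(F\oplus Q)$.}

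\pf Write $Q=|a|^2-|b|^2$. Then $E$ is the graph of a linear map $b\mapsto a$ of norm at most one. Scaling this map, we may assume $E=\{a=0\}$. Scaling $a$ deforms $\{F+Q\le0\}$ properly onto $\{a=0,\ F\le|b|^2\}$. In the latter set, the complement of $\{F\le0\}\times E$ is $\{F>0\}\times S^{k-1}\times[0,\infty)$, which has no Borel--Moore homology. \hb

\medskip

Now fix $\Sg$ as in Theorem 1.2. Let $H$ be the even function, homogeneous of degree two, that equals $1/2$ on $\Sg$. Its Hamiltonian flow $\varphi^t$ is odd and homogeneous, and on $\Sg$ it is the flow of (\ref{1.1}). Write $z=(p,q)\in\R^n\times\R^n$. There is $\delta>0$ such that for $|t|\le\delta$ the map $\varphi^t$ has a generating function $S_t$:
$$\varphi^t(p,q)=(p',q')\iff q'-q=\partial_pS_t(p,q'),\quad p'-p=-\partial_{q'}S_t(p,q').$$
It is even, homogeneous of degree two, $C^{1,1}$, and $C^3$ away from the origin. We have $S_0=0$ and $\partial_tS_t(p,q')=H(p',q')$. Consequently, for some $c\in(0,1)$,
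\begin{equation}
\nabla S_t(z)=t\nabla H(z)+O(t^2|z|),\qquad ct|z|^2\le S_t(z)\le c^{-1}t|z|^2\quad(0\le t\le\delta). \label{2.1}
\end{equation}

For a vector $t\in[-\delta,\delta]^N$ with sum $\bar t$, define on $V_t=(\R^{2n})^N$ the two functions
\begin{equation}
F^\pm_t(z_1,\dots,z_N)=\sum_{i=1}^N\Big(p_i\cdot(q_{i+1}-q_i)-S_{t_i}(p_i,q_{i+1})\Big),\qquad q_{N+1}=\pm q_1. \label{2.2}
\end{equation}
They decrease when any $t_i$ increases, and do so strictly off the origin when all $t_i$ increase. We only use vectors with $N\ge3$ and $|\bar t|\le(N-1)\delta$, so that some vector of the same length and sum has a zero entry.

The critical points of $F_t^\pm$ are the sequences with $z_{i+1}=\varphi^{t_i}(z_i)$ and $\varphi^{\bar t}(z_1)=\pm z_1$. We call $T\in\R$ {\it $\pm$-regular} if $\varphi^T(z)=\pm z$ only for $z=0$, and {\it $\pm$-critical} otherwise. If $2T$ is $+$-regular, then $T$ is both $+$-regular and $-$-regular. The sign $+$ is usually omitted, and we write $M(t)=M(F_t^+)$. Let $\tau_*$ be the least period of a closed characteristic.

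The quadratic form $F_0^+$, belonging to $0\in\R^N$, has the eigenvalues $\pm\sin(\pi k/N)$ for $0\le k<N$, each with multiplicity $n$. Let $E_N$ be the sum of its non-positive eigenspaces. It has dimension $n(N+1)$ and contains the constant sequences.

\st{Lemma 2.3.}{Let $T=\bar t$ be $\pm$-regular. With degrees lowered by $nN$, the module $M(F_t^\pm)$ depends, up to isomorphism, only on the component of the set of $\pm$-regular values that contains $T$. So the torsion $K^\pm(T)$, its dimension $\ell^\pm(T)$, and $\mu^\pm(T)=\iota(F_t^\pm)-nN$ are well defined. Moreover:

(i) If $0<\bar t<\tau_*$, then $M(t)$ is free with generator in degree $n(N+1)$. For $t=(\eta,\dots,\eta)$ with $\eta>0$ small, the generator is $[E_N]$.

(ii) $\ell^-(0)=\mu^-(0)=0$.

(iii) $\mu(-T)=-\mu(T)$.

(iv) For $T>0$, $\mu^-(T)$ does not decrease when $H$ is replaced by a strictly larger Hamiltonian of the same kind for which $T$ is $-$-regular.}

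\pf Two vectors of equal length whose sums lie in one regular interval are joined by a chain $t\le t'\ge t''\le\cdots$ of such vectors, and each link induces an isomorphism. If $t_i=\dots=t_{i+k}=0$, the corresponding terms of (\ref{2.2}) add up to
\begin{equation}
p_i\cdot(q_{i+k+1}-q_i)+\sum_{j=1}^k\xi_j\cdot d_j,\qquad \xi_j=p_{i+j}-p_i,\quad d_j=q_{i+j+1}-q_{i+j}. \label{2.3}
\end{equation}
So in suitable linear coordinates $F_t^\pm$ is the direct sum of the function with $k$ of these zeros removed and a non-degenerate form of index $nk$. Lemma 2.2 now gives independence of $N$.

(i) For $0<\epsilon<\sin(\pi/N)$ the form $Q_\epsilon=F_0-\epsilon|\cdot|^2$ is non-degenerate with negative space $E_N$, so $M(Q_\epsilon)=\Lambda[E_N]$. For $t=(\eta,\dots,\eta)$, (\ref{2.1}) gives
$$Q_{c\eta}\ge F_t\ge Q_{\eta/c}\ge F_{t/c^2}.$$
If $\eta$ is small, the composite of the first two induced maps is an isomorphism, and so is the composite of the last two. Hence all three maps are isomorphisms.

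(ii) The form $F_0^-$ is non-degenerate of index $nN$.

(iii) Let $T>0$, $h=T/N$ and $t=(h,\dots,h)$. After the relabelling $p_i\to p_{-i}$, $q_i\to q_{1-i}$, the function $-F_t$ becomes $\sum_i\big(p_i\cdot(q_{i+1}-q_i)+S_h(p_i,q_i)\big)$. Consider a convex combination of this function and $F_{-t}$. By (\ref{2.1}), a critical point with $\max|z_i|=1$ satisfies $z_{i+1}-z_i=O(h)$, and then $z_{i+1}-z_i=-hJ\nabla H(z_i)+O(h^2)$. If such points existed for arbitrarily large $N$, a subsequence would converge to a non-zero $T$-periodic solution of $\dot z=-J\nabla H(z)$. So for large $N$ all the combinations are regular, and $\iota(F_{-t})=\iota(-F_t)=2nN-\iota(F_t)$.

(iv) For small steps, (\ref{2.1}) shows that $S_h$ increases with $H$. \hb

\medskip

Next let $T>0$ be $\pm$-critical. The non-zero critical points of $F_t^\pm$, for $\bar t=T$, form finitely many circles in $P(V_t)$.
\begin{itemize}
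\item A symmetric prime $(\tau,y)$ gives one circle if $T\in\N\tau$ (sign $+$) or $T\in(\N-\frac12)\tau$ (sign $-$). Its double cover is connected, so $w\ne0$ on it.
\item A non-symmetric pair of prime period $\tau$ gives one circle if $T\in\N\tau$ and the sign is $+$. On this circle $w=0$.
\end{itemize}
The kernel of the Hessian of $F_t^\pm$ at such a point is $\ker(D\varphi^T\mp I)$. It is two-dimensional, because $\Sg$ is non-degenerate and $(D\varphi^T)^2=D\varphi^{2T}$ there. Let $\lambda$ denote the Morse index of the Hessian. For a function $f$ of $T$ we put $\Delta f(T)=f(T+0)-f(T-0)$.

\st{Lemma 2.4.}{Let $t'<t''$ in every entry, and let $T$ be the only $\pm$-critical value in $[\bar t',\bar t'']$, an interior point. Then there is an exact triangle
$$M(F^\pm_{t'})\to M(F^\pm_{t''})\to{\cal R}\to M(F^\pm_{t'}),$$
whose last map lowers degrees by one. The module ${\cal R}$ is the direct sum of the homologies of the critical circles, each placed in degrees $\lambda+1$ and $\lambda+2$. Moreover:

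(i) $\Delta\mu^\pm(T)\le2$. If equality holds, some symmetric circle has $\lambda=nN+\mu^\pm(T-0)$.

(ii) If $\ell^\pm(T-0)=\ell^\pm(T+0)=0$, then $\Delta\mu^\pm(T)$ is twice the number of circles.}

\pf Let $A'\subset A''$ be the two sublevel sets in projective space. To a point between them assign the sum of the unique vector $t$ on the segment from $t'$ to $t''$ for which $F^\pm_t$ vanishes there. This is a $C^{1,1}$ function whose critical set consists of the circles above. Near them it is $C^3$, and its Hessian is a positive multiple of that of $F_t^\pm$. Since ${\cal R}=H_{*-1}(A'',A')$, Morse--Bott theory gives the first statement.

Put $j=\Delta\mu^\pm(T)$, and let $g\in M(F^\pm_{t''})$ be a homogeneous element generating the free quotient. The image of $M(F^\pm_{t'})$ in that quotient is generated by $w^jg$. So if $j\ge1$, then $w^{j-1}g$ is non-zero in ${\cal R}$. As $w^2{\cal R}=0$, we get $j\le2$. If $j=2$, then $g$ has a component on the top class of a circle on which $w\neq0$, so that $\lambda+2=\deg g$. This proves (i). In (ii) the first map is an injection of free modules, so its cokernel, of dimension $j$, is ${\cal R}$. \hb

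\medskip

Finally we quote two facts of index theory. The first is the Morse index theorem for discrete action functions (\cite{RoS}, \cite{Maz}). The second is Long's iteration formula (Theorem 8.3.1 of \cite{Lon}) in the non-degenerate case. Put $\psi(x)=1-2\{x\}$.

\st{Theorem 2.5.}{Let $(\tau,y)$ be a prime closed characteristic on $\Sg$.

(i) The critical circle of $F_t^+$ given by $y$ at $\bar t=k\tau$ has $\lambda=nN+i(y,k)$.

(ii) There are $\hat i\in\R$ and irrational $\theta_1,\dots,\theta_e$, with $e\le n-1$, such that
$$i(y,k)=k\,\hat i-1+\sum_{l=1}^e\psi(k\theta_l),\qquad k\ge1.$$
If $y$ is elliptic and its multipliers other than $1$ are simple, then $e=n-1$ and these multipliers are $\exp(\pm2\pi\sqrt{-1}\,\theta_l)$.}

\section{Products and the Smith inequality}

Let $\rho=(t_1,\dots,t_N)$ have a marked entry $t_i=0$, and let $\sigma$ have length $N'$. Put
$$\rho\circ\sigma=(t_1,\dots,t_{i-1},0,\sigma,0,t_{i+1},\dots,t_N),$$
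a vector of length $N+N'+1$. Define a linear embedding $e:V_\rho\oplus V_\sigma\to V_{\rho\circ\sigma}$ by
$$e(v,v')=\big(z_1,\dots,z_i,\ z'_1,\dots,z'_{N'},\ (p_i,q_1'),\ z_{i+1},\dots,z_N\big).$$
The two zero entries contribute $p_i\cdot(q'_1-q_i)+p_i\cdot(q_{i+1}-q_1')$ to (\ref{2.2}). Hence
$$F_{\rho\circ\sigma}(e(v,v'))=F_\rho(v)+F_\sigma(v').$$
We obtain a $\Lambda$-bilinear product
$$M(\rho)\times M(\sigma)\to M(\rho\circ\sigma),\qquad x\cdot x'=e_*(x\times x'),$$
under which degrees add. It has three further properties.
\begin{itemize}
\item It commutes with the maps induced by increasing $\sigma$, since $e$ does not depend on the entries.
\item A product of non-torsion classes is non-torsion, as one sees in $\Lambda[V_{\rho\circ\sigma}]$.
\item If $\sigma'$ is inserted at a marked zero of $\sigma$, then $(\rho\circ\sigma)\circ\sigma'=\rho\circ(\sigma\circ\sigma')$ and the two composite embeddings coincide. So the product is associative.
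\end{itemize}

\st{Lemma 3.1.}{(i) For $0\in\R^{N'}$, the map $x\mapsto x\cdot[E_{N'}]$ is an isomorphism $M(\rho)\to M(\rho\circ0)$.

(ii) If $0<\bar\sigma<\tau_*$ and $[\bar\rho,\bar\rho+\bar\sigma]$ consists of regular values, then multiplication by the generator of $M(\sigma)$ is an isomorphism $M(\rho)\to M(\rho\circ\sigma)$.}

\pf (i) By (\ref{2.3}), $V_{\rho\circ0}=V_\rho\oplus W$ and $F_{\rho\circ0}=F_\rho\oplus Q$, where $Q=\sum\xi_j\cdot d_j$ has index $n(N'+1)=\dim E_{N'}$. In these coordinates
$$e(v,v')=\big(v,D(v'-\kappa v)\big).$$
Here $\kappa v\in E_{N'}$ is the constant sequence $(p_i,q_{i+1})$, and $D$ is a linear injection with $Q\circ D=F_0$. The shear $(v,v')\mapsto(v,v'-\kappa v)$ of $\{F_\rho\le0\}\times E_{N'}$ is properly homotopic to the identity. So $x\cdot[E_{N'}]=x\times[D(E_{N'})]$, and Lemma 2.2 applies.

(ii) Join $\sigma$ to $(\eta,\dots,\eta)$, with $\eta>0$ small, by a chain of comparable vectors whose sums are positive and at most slightly larger than $\bar\sigma$. Each link induces isomorphisms on both $M(\sigma)$ and $M(\rho\circ\sigma)$. So we may assume $\sigma=(\eta,\dots,\eta)$. By Lemma 2.3(i), our map is then that of (i) followed by the isomorphism $M(\rho\circ0)\to M(\rho\circ\sigma)$. \hb

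\st{Proposition 3.2.}{Let $0<T_1<T_2<T_1+\tau_*$ with $T_1$ and $T_2$ regular, and put
$$d=2n-\big(\mu(T_2)-\mu(T_1)\big).$$
Then $d\ge0$. If $0<T-T_1<\tau_*$ and $[T,T+T_2-T_1]$ consists of regular values, then $w^dK(T)=0$. In particular, $w^{2n}K(T)=0$ for every regular $T>0$.}

\pf Choose $\sigma$, with a marked zero, and $\sigma'$, with sums $-T_1$ and $T_2$ and lengths $N_1$ and $N_2$. By Lemma 2.3(iii) there are non-torsion classes $b\in M(\sigma)$ and $b'\in M(\sigma')$ of degrees $nN_1-\mu(T_1)$ and $nN_2+\mu(T_2)$. So $b\cdot b'$ is non-zero, of degree $n(N_1+N_2+2)-d$. By Lemma 2.3(i), $M(\sigma\circ\sigma')$ is free on a generator $u$ of degree $n(N_1+N_2+2)$. Hence $d\ge0$ and $b\cdot b'=w^du$.

Let $\rho$ have sum $T$ and a marked zero, and let $x\in M(\rho)$ be torsion. The module $M(\rho\circ\sigma)$ is free, because $0<T-T_1<\tau_*$. So $x\cdot b=0$, and
$$(w^dx)\cdot u=x\cdot(b\cdot b')=(x\cdot b)\cdot b'=0.$$
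Lemma 3.1(ii) gives $w^dx=0$. For the last assertion take $T_1<T_2<T$ very close to $T$, so that $d=2n$. \hb

\st{Proposition 3.3.}{There is $C>0$ with the following property. For regular $T>C$ and every $k$, the dimension of $K(T)$ in degree $k$ is at most the number of critical circles with time in $(T-C,T)$ and $\lambda-nN\in\{k-1,k-2\}$. In particular, $\ell$ is bounded on the positive regular values.}

\pf Take $N'\ge3$ with $\sin(\pi/N')\le c\delta/2$, let $\sigma=(\delta/2,\dots,\delta/2)\in\R^{N'}$, and put $C=\bar\sigma+1$. Let $E'$ be the sum of $E_{N'}$ and the eigenspace of $F_0$ for $\sin(\pi/N')$, which has dimension $2n$. By (\ref{2.1}), $F_\sigma\le0$ on $E'$. So $[E_{N'}]=w^{2n}[E']$ in $M(\sigma)$.

Choose $\rho$ with entries in $[0,\delta/2]$, a marked zero, and a regular sum slightly less than $T-\bar\sigma$. Choose $t$ with sum $T$ and $t>\rho\circ\sigma$ in every entry. By Lemma 3.1(i), a torsion class of $M(\rho\circ0)$ has the form $x\cdot[E_{N'}]$ with $x$ torsion. Its image in $M(\rho\circ\sigma)$ is $(w^{2n}x)\cdot[E']$, which vanishes by Proposition 3.2.

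Thus $M(\rho\circ0)\to M(t)$ kills torsion. It is injective on the free quotients, so its image meets the torsion of $M(t)$ only in zero. Hence $K(T)$ embeds in the cokernel, and Lemma 2.4 bounds the cokernel in each degree. Finally, since $\T(\Sg)$ is finite, the number of circles with time in an interval of length $C$ is bounded. \hb

\st{Proposition 3.4.}{If $2T$ is $+$-regular, then
\begin{equation}
\ell(2T)-\ell(T)-\ell^-(T)\ \ge\ \big|\mu(2T)-\mu(T)-\mu^-(T)\big|. \label{3.1}
\end{equation}}

\pf Let $t$ have length $N$ and sum $T$. The function $F=F^+_{(t,t)}$ is invariant under the shift $z_i\mapsto z_{i+N}$, which is a linear involution. Its eigenspaces $V^\pm$ are copies of $V_t$, and $F|_{V^\pm}=2F_t^\pm$ because the $S_{t_i}$ are even. On projective space the fixed set of the involution is $P(V^+)\sqcup P(V^-)$.

By Smith's inequality (Chapter III of \cite{Bre}), the total Betti number modulo $2$ of a compact manifold with boundary is at least that of the fixed set of any involution on it. Apply this to both $A=\{F\le0\}$ and $B=\{F\ge0\}$. Lemma 2.1 gives
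\begin{align*}
2nN+\mu(2T)+\ell(2T)&\ge\big(nN+\mu(T)+\ell(T)\big)+\big(nN+\mu^-(T)+\ell^-(T)\big),\\
2nN-\mu(2T)+\ell(2T)&\ge\big(nN-\mu(T)+\ell(T)\big)+\big(nN-\mu^-(T)+\ell^-(T)\big).
\end{align*}
Together these are (\ref{3.1}). \hb

\section{Proofs of the main results}

Throughout this section we work under the following assumption.

\st{(SCC)}{$\Sg\in\H_{st}(2n)$ is symmetric and non-degenerate, and its prime closed characteristics form a finite list $(\tau_j,y_j)$, $1\le j\le\kappa$, in which the symmetric ones are those with $j\le s$.}

We first compare with spheres. For $H=|z|^2/(2r^2)$ the function $F_t^-$ is a quadratic form, and its index grows by $2n$ at each $-$-critical value. So in this case
\begin{equation}
\mu^-(T)=2n\left[\frac{T}{2\pi r^2}+\frac12\right],\qquad T>0. \label{4.1}
\end{equation}
By Lemma 2.3(iv), the function $\mu^-$ of $\Sg$ is unbounded. Hence there are $-$-critical values, and $s\ge1$.

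By Proposition 3.3, $\ell$ attains a maximum $\ell_*$ on the positive regular values. Fix a bounded open interval $I\subset(0,\infty)$ of regular values on which $\ell=\ell_*$, and put $I_m=2^mI$. The lengths of the $I_m$ tend to infinity.

\st{Claim 1.}{For $m\ge0$ and all $T\in I_m$ outside a finite set,
\begin{equation}
\ell(T)=\ell_*,\qquad\ell^-(T)=0,\qquad\mu(2T)=\mu(T)+\mu^-(T). \label{4.2}
\end{equation}}

The first equality holds for $m=0$. If it holds at $T$ and $2T$ is regular, the left side of (\ref{3.1}) is at most $-\ell^-(T)$. This forces the other two equalities at $T$, and also $\ell(2T)=\ell_*$. The claim follows by induction on $m$.

\st{Claim 2.}{There are integers $c_m$ such that
\begin{equation}
\mu(T)=2\sum_{j=1}^s\left[\frac T{\tau_j}\right]+c_m\qquad\mbox{for regular }T\in I_m. \label{4.3}
\end{equation}
The ratios $\tau_j/\tau_l$ with $j\ne l$ and $j,l\le s$ are irrational. If $j\le s$ and $k\tau_j\in I_m$, then $i(y_j,k)=\mu(k\tau_j-0)$.}

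Let $T\in I_m$. Since $\mu$ is constant on $I$, Claim 1 gives
$$\Delta\mu(T)=\sum_{h=1}^m\Delta\mu^-(T/2^h).$$
By Claim 1 and Lemma 2.4(ii), the $h$-th term is twice the number of $j\le s$ for which $T/\tau_j$ is an odd multiple of $2^{h-1}$. No $T/\tau_j$ is a multiple of $2^m$, because $T/2^m\in I$ is regular. Therefore
\begin{equation}
\Delta\mu(T)=2\cdot{}^\#\{j\le s\mid T\in\N\tau_j\},\qquad T\in I_m, \label{4.4}
\end{equation}
which is (\ref{4.3}). If two symmetric periods were commensurable, they would have a common multiple in $I_m$ for large $m$, and (\ref{4.4}) would contradict Lemma 2.4(i). So at $T=k\tau_j$ there is exactly one symmetric circle, and $\Delta\mu(T)=2$. Lemma 2.4(i) and Theorem 2.5(i) give the last assertion.

\st{Claim 3.}{We have $s\le n$. If $s=n$, then $\kappa=n$.}

Let $\epsilon=\tau_*/8$. The numbers whose distance to $\Z\tau_j$ is less than $\epsilon$ for all $j\le\kappa$ form a relatively dense subset of $\R$. So for large $m$ there is such a number $T_0$ with $[T_0-\tau_*,T_0+\tau_*]\subset I_m$. Each $\tau_j$ has exactly one multiple in $(T_0-\epsilon,T_0+\epsilon)$, and no other multiple in $[T_0-7\epsilon,T_0+7\epsilon]$.

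Apply Proposition 3.2 with $T_1=T_0-\epsilon$, $T_2=T_0+\epsilon$ and $T=T_0+2\epsilon$. By (\ref{4.3}) we have $d=2(n-s)$. Hence $s\le n$.

If $s=n$, then $d=0$, so $K(T)=0$. Since $T\in I_m$, this means $\ell_*=0$. By Lemma 2.4(ii), $\Delta\mu$ is then twice the number of all circles at every positive critical value. Comparing with (\ref{4.4}), we see that no non-symmetric period has a multiple in any $I_m$. So there is no non-symmetric closed characteristic.

\st{Claim 4.}{Formula (\ref{1.2}) holds, and $c_m=s$ for all large $m$.}

Fix $j\le s$ and put $D(k)=i(y_j,k)-2\sum_{l\le s}[k\tau_j/\tau_l]$. By Theorem 2.5(ii) there is $\beta\in\R$ with
\begin{equation}
D(k)=\beta k+s-2+\sum_{l=1}^e\psi(k\theta_l)-\sum_{l\le s,\ l\ne j}\psi(k\tau_j/\tau_l),\qquad k\ge1. \label{4.5}
\end{equation}
By Claim 2, $D(k)=c_m-2$ whenever $k\tau_j\in I_m$. So $D$ is constant on arbitrarily long intervals of integers, and $\beta=0$.

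Fix $k_0\ge1$. All the rotation numbers in (\ref{4.5}) are irrational, so $\psi$ is continuous at their $k_0$-th multiples. Hence the integers $k$ with $|D(k)-D(k_0)|<1$ are relatively dense in $\N$. As $D$ is integer valued, $D(k_0)=c_m-2$ for all large $m$. Thus $D$ is constant. Each sequence $\psi(k\theta)$ has mean zero, so the constant is $s-2$.

\st{Claim 5.}{For every $-$-regular $T>0$,
\begin{equation}
\mu^-(T)=2\sum_{j=1}^s\left[\frac T{\tau_j}+\frac12\right]. \label{4.6}
\end{equation}}

Take $T'\in I_m$ as in Claim 1, with $m$ large and $T'>T$. By (\ref{4.2}), (\ref{4.3}), Claim 4 and the identity $[2x]-[x]=[x+\frac12]$, formula (\ref{4.6}) holds at $T'$. That is, $\mu^-(T')=2g$, where $g$ is the number of circles of sign $-$ with time in $(0,T')$.

Let $t$ increase from $0$ to a vector of sum $T'$. By Lemma 2.3(ii) and (\ref{4.2}), the first and the last of the modules $M(F_t^-)$ are free, and the map between them has a cokernel of dimension $2g$. This is also the sum of the dimensions of the modules ${\cal R}$ met on the way. So in every triangle of Lemma 2.4 the map to ${\cal R}$ is onto, and the first map is injective. All intermediate modules therefore embed in a free module, and $\ell^-=0$ on $(0,T')$. Lemma 2.4(ii) now gives (\ref{4.6}).

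\st{Claim 6.}{If $\kappa=s$, then $s=n$.}

Suppose $\kappa=s<n$. By Claim 4, the critical circles of sign $+$ with positive time, listed by increasing time, have $\lambda-nN=s,s+2,s+4,\dots$. We lower all degrees by $nN$. Before the first circle, $M$ is free with generator in degree $n\ge s+1$. At the first circle the map ${\cal R}\to M$ vanishes, because ${\cal R}$ is torsion. So afterwards $M$ has dimension two in degree $s+1$. All later modules ${\cal R}$ lie in degrees at least $s+3$, and do not change $M$ in degree $s+1$. Hence $K(T)$ is non-zero in degree $s+1$ for every regular $T>\tau_*$. For large $T$ this contradicts Proposition 3.3.

\medskip

\noindent{\bf Proof of Theorem 1.2.} We saw that $s\ge1$. The remaining assertions are Claims 3 and 6. \hb

\medskip

\noindent{\bf Proof of Theorem 1.3.} The statements on periods and indices are contained in Claims 2 and 4. If $r\le|x|\le R$ on $\Sg$, then $|z|^2/(2R^2)\le H(z)\le|z|^2/(2r^2)$. Apply Lemma 2.3(iv) and (\ref{4.1}) with radii slightly less than $r$ and slightly greater than $R$. We get $\mu^-(T)\le0$ for $0<T<\pi r^2$, and $\mu^-(T)\ge2n$ for $T>\pi R^2$. By (\ref{4.6}), the first bound gives $\tau_j\ge2\pi r^2$ for all $j\le s$. The second then gives
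$$n\le s\left[\frac T{2\pi r^2}+\frac12\right]\qquad\mbox{for }T>\pi R^2.$$
Letting $T$ decrease to $\pi R^2$ proves (\ref{1.3}). \hb

\medskip

\noindent{\bf Proof of Corollary 1.4.} Assume $\T(\Sg)$ is finite. By Theorem 1.2 it suffices to show that $s=n$. Under (d) this is part of that theorem, and under (a) it follows from (\ref{1.3}).

By (\ref{1.2}), the Viterbo indices of the iterates of the symmetric closed characteristics are exactly $s-n,\ s-n+2,\ s-n+4,\dots$. If $s<n$, this list contains $-1$ or $-2$. This settles (c).

Under (b), let $y_j$ be the given orbit. By (\ref{4.5}) and Claim 4,
\begin{equation}
\sum_{l=1}^{n-1}\psi(k\theta_l)=\sum_{l\le s,\ l\ne j}\psi(k\tau_j/\tau_l),\qquad k\ge1, \label{4.7}
\end{equation}
and the $\theta_l$ are distinct up to sign modulo $\Z$.

Sequences $\psi(k\theta)$, for irrational $\theta$ that are distinct up to sign modulo $\Z$, are linearly independent (cf. \cite{GiG}). Indeed, among the $\theta$ that occur in a non-trivial relation, some $\theta$ is not congruent to $h\theta'$ for any occurring $\theta'$ and any integer $h$ with $|h|\ge2$. Otherwise a cycle of such congruences would make one of them rational. Multiply the relation by $\exp(-2\pi\sqrt{-1}\,k\theta)$ and take the mean over $k$. Only the term of $\theta$ survives, and it contributes its coefficient times the first Fourier coefficient of $\psi$. This is not zero, a contradiction.

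Since $\psi$ is odd off the integers, every $\theta_l$ must therefore occur, up to sign and modulo $\Z$, on the right of (\ref{4.7}). Hence $s-1\ge n-1$. \hb

\end{document}
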